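\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\stepa}[1]{\overset{\rm (a)}{#1}}
\newcommand{\stepb}[1]{\overset{\rm (b)}{#1}}

\title{A short proof of the uniformity principle for spatial matching}
\author{Claude}
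\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ameen, Sentenac and Yu proved a \emph{uniformity principle} for bipartite random geometric graphs on $[0,1]^k$: of two sufficiently separated allocations of service range that are ordered by majorization, the more uniform one has the larger expected maximum matching. We give a short proof that treats all dimensions at once and never examines the interaction between two supply nodes. A family of nested balls shows that the expected matching size is strongly concave in each single range. Jensen's inequality, applied to ranges drawn independently from the rows of a doubly stochastic matrix, then gives the comparison. The proof needs a separation of order only $n^{-1/3}$ per supply node, which is less than the original requirement in every dimension. A small modification extends the principle to Lipschitz densities in all dimensions, as those authors conjectured.
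\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A platform that serves demand with nearby supply often has to decide how far each unit of supply can reach before it knows where anyone will be. Ameen, Sentenac and Yu~\cite{ASY26a} model this decision by a bipartite random geometric graph, in which the \emph{service range} of a supply node sets the volume of the ball that it can serve. Their main theorem is a \emph{uniformity principle}: spreading a fixed total range more evenly increases the expected size of a maximum matching, provided the two allocations being compared are not too close.

Their proof transfers range between two supply nodes at a time, so it must show that two nodes rarely compete for the same demand. This is done by bounding connected components in dimension one, and by cutting the graph into cells in higher dimensions. Diminishing returns to range are also proved twice, through gap patterns on the line and through a second grid of cells in higher dimensions. Altogether the argument takes six propositions and thirteen lemmas. It is natural to ask: \textit{do the diminishing returns of a single supply node already imply the principle?}

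We show that they do. Majorization allows us to replace each range of the more uniform allocation by a random range with the same mean, in such a way that the resulting histogram is, in expectation, that of the less uniform allocation. We make these replacements \emph{independently}. Concavity in each single range then shows that the randomization hurts. Since the objective is symmetric, it depends only on the histogram, and the histogram fluctuates very little. The whole proof consists of two propositions, and the only outside result it needs beyond elementary calculus and probability is the description of majorization by doubly stochastic matrices.

\subsection{Related literature}

\paragraph{Uniformity principle.}
The model and the principle are due to~\cite{ASY26a}, whose proof is the only earlier one that we know. Our Proposition~\ref{prop:concave} builds on three of their ideas. The value of a supply node is the probability that it reaches a demand node missed by some maximum matching (their Lemmas~4 and~9). Concavity comes from assigning each location to the nearest such demand node (their Lemma~10). Strictness comes from pairs of demand nodes with no supply nearby (their Lemmas~5 and~12). We combine these in a single computation, and we replace their pairwise transfers by the resampling argument of Proposition~\ref{prop:resample}. None of their results is assumed. Later work treats budgets on service radii~\cite{AY26} and two-sided flexibility without geometry~\cite{ASY26b}.

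\paragraph{Matchings on random graphs.}
A non-spatial relative of the principle appears in cuckoo hashing, where concentrating each independent random degree around its mean maximizes the probability of matching all keys~\cite{DGM10,DR12}. Dietzfelbinger and Rink~\cite{DR12} also compare the degrees of different nodes, through an analysis of pairs.

\paragraph{Parallel sets and empirical measures.}
The fact that the volume of the $\rho$-neighborhood of a set is concave in $\rho^k$ goes back to Kneser~\cite{Kne51}; see also Stach\'o~\cite{Sta76}. Sampling independently from the rows of a fractional assignment is the device of randomized rounding~\cite{RT87}. We control the resulting histogram by the standard variance bound for one-dimensional transport distances~\cite{BL19}, adapted to non-identical laws. What we need from these sources is proved below.

\subsection{Model}\label{sec:model}

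We work in the model of~\cite{ASY26a}. Fix a dimension $k\ge1$ and let $Q\triangleq[0,1]^k$. There are $n$ supply nodes at locations $s_1,\dots,s_n$ and $m=\xi n$ demand nodes at locations $d_1,\dots,d_m$. All locations are independent and uniform on $Q$. Given a vector of service ranges $\sR=(r_1,\dots,r_n)\in[0,\gamma]^n$, the bipartite graph $G$ joins supply node $i$ to demand node $j$ when
\[
    \|s_i-d_j\|_2\le (r_i/n)^{1/k}.
\]
Writing $M(G)$ for the largest size of a matching in $G$, the objective is
\[
    \mu_m(\sR)\triangleq\E[M(G)].
\]
The supply locations are exchangeable, so $\mu_m$ is a symmetric function of $r_1,\dots,r_n$.

\subsection{Main results}\label{sec:results}

\subsubsection{Uniformity principle}

\begin{definition}[Majorization]
Let $\bx^\downarrow$ be the vector $\bx\in\reals^n$ sorted in non-increasing order. We write $\bx\succeq\by$ if $\sum_{i\le\ell}x_i^\downarrow\ge\sum_{i\le\ell}y_i^\downarrow$ for every $\ell\le n$, with equality for $\ell=n$.
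\end{definition}

Let $\kappa$ be the volume of the unit ball in $\reals^k$, and define
\begin{equation}\label{eq:constants}
    \alpha\triangleq 2^{-k-2}(\kappa\xi)^2\,e^{-2\kappa\gamma(3^k+\xi)},
    \qquad
    C\triangleq\big(2\kappa\xi\sqrt{\gamma}/\alpha\big)^{2/3}.
\end{equation}

\begin{theorem}[Uniformity principle]\label{thm:main}
Let $k\ge1$, $\xi,\gamma>0$ and $n\ge\max\{12^k\gamma,\,2/\xi\}$. Suppose that $\sR,\sR'\in[0,\gamma]^n$ satisfy $\sR\succeq\sR'$ and $\|\sR^\downarrow-\sR'^{\downarrow}\|_1>\theta n$, where $\theta\ge Cn^{-1/3}$. Then
\[
    \mu_m(\sR')-\mu_m(\sR)>\frac{\alpha}{2}\,\theta^2 n>0.
\]
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem~1 of~\cite{ASY26a} concludes that $\mu_m(\sR')>\mu_m(\sR)$ for large $n$. It assumes $\gamma\ge\max\{1,\xi^{-1}\}$, and that $\theta$ exceeds a constant depending on $k,\xi,\gamma$ times
\[
    (\log n/n)^{1/3}\quad\text{if }k=1,
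    \qquad\qquad
    n^{-1/(4(k+1))}\quad\text{if }k\ge2.
\]
Both rates are at least $n^{-1/3}$ for $n\ge3$. Hence Theorem~\ref{thm:main} contains both cases of that theorem.
\end{remark}

\subsubsection{Beyond uniform locations}

For $k=1$, the principle is also proved in~\cite{ASY26a} for Lipschitz densities that are bounded away from zero, and Remark~2 there conjectures the same for $k\ge2$. Our argument covers both cases.

\begin{theorem}[General densities]\label{thm:densities}
Let the locations be independent, with density $g_1$ for supply and $g_2$ for demand, where $g_1,g_2:Q\to[1/\eta,\eta]$ and $g_1$ is $\eta$-Lipschitz. There are constants $\alpha',C'>0$, depending only on $k,\xi,\gamma,\eta$, such that the following holds for $n\ge\max\{12^k\eta\gamma,\,2/\xi\}$. If $\sR,\sR'\in[0,\gamma]^n$ satisfy $\sR\succeq\sR'$ and $\|\sR^\downarrow-\sR'^{\downarrow}\|_1>\theta n$, where $\theta\ge C'n^{-1/\max\{3,k\}}$, then
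\[
    \mu_m(\sR')-\mu_m(\sR)>\frac{\alpha'}{2}\,\theta^2n.
\]
\end{theorem}

\subsection{Notation and paper organization}

A function on $[0,\gamma]^n$ has a property \emph{in each coordinate} if it has that property as a function of any one coordinate, for all fixed values of the others. We write $B(p,\rho)$ for the open Euclidean ball with center $p$ and radius $\rho$. Section~\ref{sec:uniformity} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:densities} gives the changes needed for Theorem~\ref{thm:densities}, and Section~\ref{sec:conclusion} concludes.

\section{Analysis for the uniformity principle}\label{sec:uniformity}

The first of our two propositions concerns a single supply node. The second does not involve graphs.

\begin{proposition}[Diminishing returns]\label{prop:concave}
Let $n\ge\max\{12^k\gamma,\,2/\xi\}$. On $[0,\gamma]^n$, the function $\mu_m$ is $\kappa\xi$-Lipschitz in each coordinate, and $\mu_m+\alpha\|\cdot\|_2^2$ is concave in each coordinate.
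\end{proposition}

\begin{proposition}[Comparison by resampling]\label{prop:resample}
Let $f:[0,\gamma]^n\to\reals$ be symmetric and $L$-Lipschitz in each coordinate, and suppose that $F\triangleq f+\alpha\|\cdot\|_2^2$ is concave in each coordinate. For $\bx\succeq\by$ in $[0,\gamma]^n$, put $\Delta\triangleq\|\bx\|_2^2-\|\by\|_2^2$. Then
\[
    \Delta\ge\frac1n\|\bx^\downarrow-\by^\downarrow\|_1^2
    \qquad\text{and}\qquad
    f(\by)-f(\bx)\ge\alpha\Delta-L\sqrt{\gamma}\,(n\Delta)^{1/4}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:concave}, we may apply Proposition~\ref{prop:resample} with $f=\mu_m$, $L=\kappa\xi$, $\bx=\sR$ and $\by=\sR'$. Then $\Delta>\theta^2n$, so $(n\Delta)^{1/4}\le\Delta/\sqrt{\theta^3n}$, and
\[
    \mu_m(\sR')-\mu_m(\sR)
    \ge\Delta\bigg(\alpha-\frac{\kappa\xi\sqrt\gamma}{\sqrt{\theta^3n}}\bigg)
    \ge\frac\alpha2\,\Delta>\frac\alpha2\,\theta^2n,
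\]
where the second inequality uses $\theta^3n\ge C^3$ and~\eqref{eq:constants}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:concave}}\label{sec:concave}

Fix a supply node $i$ and the ranges of all the others, and write $r=r_i$. Let $G_0$ be the graph $G$ with node $i$ deleted. It depends on neither $s_i$ nor $r$. Call a demand node \emph{spare} if some maximum matching of $G_0$ leaves it unmatched. A matching of $G$ larger than $M(G_0)$ consists of an edge $(i,j)$ and a maximum matching of $G_0$ that misses $j$. Therefore
\[
    \mu_m(\sR)=\E[M(G_0)]+\delta(r),
    \qquad
    \delta(r)\triangleq\Prob\big(\text{some spare node is within distance $(r/n)^{1/k}$ of $s_i$}\big).
\]

\paragraph{Marginal value of range.}
Let $\omega$ be a uniformly random unit vector in $\reals^k$, independent of all locations (a random sign if $k=1$). For $t\in[0,\gamma]$, define
\begin{gather*}
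    p_t\triangleq d_1+(t/n)^{1/k}\omega,
    \qquad
    B_t\triangleq B\big(p_t,(t/n)^{1/k}\big),\\
    H_t\triangleq\{\text{demand node $1$ is spare, $p_t\in Q$, and $B_t$ contains no spare node}\}.
\end{gather*}
Thus $H_t$ says that $p_t$ is a possible supply location and that demand node $1$ is a nearest spare node to it. The nearest spare node to $s_i$ is almost surely unique when spare nodes exist, and the demand nodes are exchangeable. Hence
\begin{align}
    \delta(r)
    &=m\,\Prob\big(\text{demand node $1$ is the nearest spare node to $s_i$, and }\|s_i-d_1\|_2\le(r/n)^{1/k}\big)\nonumber\\
    &=\kappa\xi\int_0^r\Prob(H_t)\diff t.\label{eq:marginal}
\end{align}
For the second equality, condition on all locations except $s_i$, and integrate over $s_i=p_t$ in polar coordinates around $d_1$. The volume element is $(\kappa/n)\diff t$ times the law of $\omega$. Formula~\eqref{eq:marginal} shows that $\delta$ is $\kappa\xi$-Lipschitz.

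The ball $B_t$ has volume $\kappa t/n$ and has $d_1$ on its boundary. By the triangle inequality, these balls increase with $t$. Also, for $a<b$, convexity of $Q$ shows that $p_b\in Q$ implies $p_a\in Q$. So the events $H_t$ decrease with $t$, and $\delta$ is concave.

\paragraph{Strong concavity.}
Let $0\le a<b\le\gamma$, and let $h\triangleq(\gamma/n)^{1/k}\le1/12$ be the largest possible service radius. Consider three events:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
    \item $d_1\in[2h,1-2h]^k$;
    \item no supply node of $G_0$ lies in $B(d_1,3h)$;
    \item exactly one of $d_2,\dots,d_m$ lies in $B_b$, and it lies outside $B_a$.
\end{enumerate}
Under (i), we have $B_b\subseteq B(d_1,2h)\subseteq Q$ and $p_a\in Q$. Under (ii), every demand node in $B(d_1,2h)$ is isolated in $G_0$, and so is spare. If (iii) holds as well, then demand node $1$ is spare, $B_a$ contains no demand node, and $B_b$ contains a spare one. Hence the three events together imply $H_a\setminus H_b$.

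Event (i) has probability at least $2^{-k}$. Given $d_1$ and $\omega$, events (ii) and (iii) are independent. Thus
\begin{align}
    \Prob(H_a)-\Prob(H_b)
    &\ge 2^{-k}\cdot\Big(1-\frac{3^k\kappa\gamma}{n}\Big)^{n-1}\cdot(m-1)\,\frac{\kappa(b-a)}{n}\Big(1-\frac{\kappa b}{n}\Big)^{m-2}\nonumber\\
    &\stepa{\ge}2^{-k-1}\kappa\xi\,e^{-2\kappa\gamma(3^k+\xi)}\,(b-a)
    =\frac{2\alpha}{\kappa\xi}\,(b-a).\label{eq:strong}
\end{align}
Here (a) uses $m-1\ge m/2$ and $1-u\ge e^{-2u}$ for $u\in[0,1/2]$. The latter applies because $\kappa\le2^k$ and $n\ge12^k\gamma$. By~\eqref{eq:strong}, the function $t\mapsto\kappa\xi\,\Prob(H_t)+2\alpha t$ is non-increasing. By~\eqref{eq:marginal}, its integral from $0$ to $r$ is $\delta(r)+\alpha r^2$, which is therefore concave. \qed

\subsection{Proof of Proposition~\ref{prop:resample}}\label{sec:resample}

By symmetry we may assume $\bx=\bx^\downarrow$ and $\by=\by^\downarrow$. Summation by parts gives
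\[
    \Delta-\|\bx-\by\|_2^2
    =2\sum_{i=1}^ny_i(x_i-y_i)
    =2\sum_{\ell=1}^{n-1}(y_\ell-y_{\ell+1})\sum_{i\le\ell}(x_i-y_i)\ge0,
\]
and the first claim follows from the Cauchy--Schwarz inequality.

\paragraph{Independent resampling.}
The Hardy--Littlewood--P\'olya theorem~\cite[Theorem~2.B.2]{MOA11} states that $\bx\succeq\by$ if and only if $\by=P\bx$ for a nonnegative matrix $P$ whose rows and columns all sum to one. Let $\bZ=(Z_1,\dots,Z_n)$ have independent coordinates, where $Z_i$ is obtained by choosing the entry $x_j$ with probability $P_{ij}$. Then $\E\bZ=\by$. Since the columns of $P$ sum to one,
\begin{equation}\label{eq:histogram}
    \E\sum_{i=1}^n\varphi(Z_i)=\sum_{j=1}^n\varphi(x_j)\qquad\text{for every function }\varphi.
\end{equation}
In particular, $\E\|\bZ\|_2^2=\|\bx\|_2^2$. It follows that $\E\|\bZ-\by\|_2^2=\Delta$, and so
\begin{equation}\label{eq:l1}
    \E\|\bZ-\by\|_1\le\sqrt{n\Delta}.
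\end{equation}

\paragraph{Comparing $\bZ$ with $\by$.}
Because the $Z_i$ are independent, we can apply Jensen's inequality to one coordinate at a time. This gives $F(\by)\ge\E F(\bZ)=\E f(\bZ)+\alpha\|\bx\|_2^2$, that is,
\begin{equation}\label{eq:jensen}
    f(\by)\ge\E f(\bZ)+\alpha\Delta.
\end{equation}

\paragraph{Comparing $\bZ$ with $\bx$.}
For a vector $\bv$, let $N_{\bv}(t)\triangleq\#\{i:v_i>t\}$. By~\eqref{eq:histogram}, $N_{\bZ}(t)$ has mean $N_{\bx}(t)$. It is a sum of independent indicators, and a variance is at most the mean square distance from any constant. Hence
\begin{equation}\label{eq:variance}
    \int_0^\gamma\Var N_{\bZ}(t)\diff t
    \le\sum_{i=1}^n\E\int_0^\gamma\big(\ind\{Z_i>t\}-\ind\{y_i>t\}\big)^2\diff t
    =\E\|\bZ-\by\|_1.
\end{equation}
Therefore
\begin{equation}\label{eq:sorted}
    \E\|\bZ^\downarrow-\bx\|_1
    \stepa{=}\int_0^\gamma\E\big|N_{\bZ}(t)-N_{\bx}(t)\big|\diff t
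    \le\bigg(\gamma\int_0^\gamma\Var N_{\bZ}(t)\diff t\bigg)^{1/2}
    \stepb{\le}\sqrt\gamma\,(n\Delta)^{1/4}.
\end{equation}
Here (a) holds because both vectors are sorted, so that for fixed $t$ the nonzero differences $\ind\{Z_i^\downarrow>t\}-\ind\{x_i>t\}$ all have the same sign. Step (b) uses~\eqref{eq:variance} and~\eqref{eq:l1}.

Finally, symmetry and the Lipschitz property give $f(\bZ)=f(\bZ^\downarrow)\ge f(\bx)-L\|\bZ^\downarrow-\bx\|_1$. Taking expectations and combining with~\eqref{eq:jensen} and~\eqref{eq:sorted} proves the second claim. \qed

\section{Analysis for general densities}\label{sec:densities}

We prove Theorem~\ref{thm:densities}, keeping the notation of Section~\ref{sec:uniformity}. The function $\mu_m$ is still symmetric. The new feature is that concavity in each coordinate holds only up to a small Lipschitz error.

\paragraph{Diminishing returns.}
Integrating over $s_i$ against its density turns~\eqref{eq:marginal} into
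\[
    \delta(r)=\kappa\xi\int_0^r\E\big[g_1(p_t)\ind_{H_t}\big]\diff t.
\]
So $\mu_m$ is $L$-Lipschitz in each coordinate, with $L\triangleq\kappa\xi\eta$. Let $q(t)\triangleq\kappa\xi\,\E[g_1(d_1)\ind_{H_t}]$. On $H_t$ we have $|g_1(p_t)-g_1(d_1)|\le\eta h$, so the function $r\mapsto\delta(r)-\int_0^rq(t)\diff t$ is $Lh$-Lipschitz.

The events $H_t$ still decrease, and events (i)--(iii) still imply $H_a\setminus H_b$. Each location now falls in a subset of $Q$ with probability between $1/\eta$ and $\eta$ times the volume of that subset. Since $n\ge12^k\eta\gamma$, the computation in~\eqref{eq:strong} gives
\[
    q(a)-q(b)
    \ge\frac{\kappa\xi}{\eta}\,\Prob(H_a\setminus H_b)
    \ge\frac{\kappa\xi}{\eta}\cdot\frac{2^{-k}}{\eta}\cdot e^{-2\eta3^k\kappa\gamma}\cdot\frac{\kappa\xi(b-a)}{2\eta}\,e^{-2\eta\kappa\gamma\xi}
    =2\alpha'(b-a),
\]
where $\alpha'\triangleq2^{-k-2}\eta^{-3}(\kappa\xi)^2e^{-2\eta\kappa\gamma(3^k+\xi)}$. Hence, in each coordinate, $F\triangleq\mu_m+\alpha'\|\cdot\|_2^2$ is the sum of a concave function and an $Lh$-Lipschitz function.

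\paragraph{Resampling.}
Any such sum $\varphi$ satisfies $\E\varphi(Z_i)\le\varphi(y_i)+Lh\,\E|Z_i-y_i|$. Applying this to one coordinate at a time and using~\eqref{eq:l1}, we get $\E F(\bZ)\le F(\by)+Lh\sqrt{n\Delta}$. This is the only change in Section~\ref{sec:resample}. With $\bx=\sR$, $\by=\sR'$ and $\Delta>\theta^2n$, we obtain
\[
    \mu_m(\sR')-\mu_m(\sR)
    \ge\alpha'\Delta-Lh\sqrt{n\Delta}-L\sqrt\gamma\,(n\Delta)^{1/4}
    \ge\Delta\bigg(\alpha'-\frac{L\gamma^{1/k}}{\theta n^{1/k}}-\frac{L\sqrt\gamma}{\sqrt{\theta^3n}}\bigg).
\]
Take $C'\triangleq\max\{4L\gamma^{1/k}/\alpha',\,(4L\sqrt\gamma/\alpha')^{2/3}\}$. When $\theta\ge C'n^{-1/\max\{3,k\}}$, each of the two fractions is at most $\alpha'/4$, and the theorem follows. \qed

\section{Conclusion}\label{sec:conclusion}

The uniformity principle follows from three properties of the expected matching size: it is symmetric, Lipschitz in each range, and strongly concave in each range. No information about the connectivity of the graph is needed, which is why one argument serves for every dimension.

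Like the original theorem, Theorem~\ref{thm:main} requires the two allocations to be separated. We do not know whether this requirement can be dropped for large $n$. The three properties alone would not suffice: the function $f(x_1,x_2)=-x_1x_2-(x_1^2+x_2^2)/4$ has all of them on $[0,1]^2$, yet $f(\frac12,\frac12)<f(1,0)$.

\end{document}
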